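\documentclass[twocolumn,nofootinbib,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\nn}{\nonumber}
\newcommand{\sh}{\hat{s}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\def\lra#1{\overset{\text{\scriptsize$\leftrightarrow$}}{#1}}

\begin{document}

\title{Resolving the Higgs couplings to $Z$-bosons and quarks\\ to all orders in the EFT via Higgs-strahlung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct differential observables for $pp\to Z(\ell^+\ell^-)h$ that determine, in principle, every chirality-conserving $hZZ^*/hZ\bar qq$ coupling at any order in the effective field theory (EFT) expansion. We first show that this is impossible at tree level, by finding all the directions in coupling space to which the fully differential cross-section is blind. Asymptotically they make up one third of the couplings. They start at dimension 7 if electroweak symmetry is non-linearly realised, and at dimension 10 in the SMEFT. We then show that all of them are lifted by one-loop QCD rescattering of the incoming quarks, which gives each partial wave a different, calculable phase. At linear order in the couplings, and at small transverse momentum of the $Zh$ system, each partial wave follows in closed form from at most six angular moments. Neither a truncation of the EFT nor a high-energy limit is needed.
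\end{abstract}

\maketitle

\section{Introduction}

Particles too heavy to be produced at the LHC can still modify the interactions of the Higgs boson. An effective field theory (EFT) describes their effects by an infinite tower of couplings, of which a fit usually keeps only the first few. It is therefore important to know which couplings a process can determine when the rest of the tower is left free.

Higgs-strahlung is a natural place to ask this, because the decay of the $Z$-boson reveals its spin. Banerjee, Gupta, Reiness and Spannowsky~\cite{BGRS} showed that four differential observables resolve four combinations of the $hZZ^*/hZ\bar ff$ couplings of the dimension-6 Standard Model EFT (SMEFT). Their approach was extended to a full moment analysis in Ref.~\cite{ultimate}, and the angular information is now used by CMS~\cite{CMS}. The amplitude is known to all orders in the EFT~\cite{DKSW,CCLL}. Most recently, Bera, Chakraborty, Chattopadhyay and Gupta~\cite{Bera} mapped the whole tree-level tower onto partial waves and angular moments, and showed how these probe operators of any dimension. To determine the couplings simultaneously one must invert this map. To our knowledge, whether that is possible has not been settled.

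Here we settle it for chirality-conserving couplings. The tree-level map cannot be inverted, and we give its kernel exactly in \eq{blind}. At ${\cal O}(\alpha_s)$ the kernel disappears, and we give the inverse in Eqs.~(\ref{low}) and (\ref{main}). The two steps rest on one observation: in a suitable basis, the infinite system relating moments to partial waves splits into blocks of at most three unknowns.

We borrow two ideas from hadron physics. Continuous unitary ambiguities are familiar from phase-shift analysis~\cite{DeanLee,Bowcock}, and so is the use of rescattering phases, fixed by Watson's theorem~\cite{Watson}, as extra input. In our case the ambiguities are restricted by locality, and the phases can be computed in perturbation theory.

\section{Differential structure of $pp\to Z(\ell^+\ell^-)h$ to all EFT orders}
\label{sec:structure}

At dimension 6 the relevant anomalous vertices are~\cite{BGRS}
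\begin{align}
\Delta{\cal L}_6={}&\delta\hat g^h_{ZZ}\frac{m_Z^2}{v}hZ^\mu Z_\mu+\sum_f g^h_{Zf}\frac hv Z_\mu\bar f\gamma^\mu f\nn\\
&+\frac{h}{2v}Z^{\mu\nu}\big(\kappa_{ZZ}Z_{\mu\nu}+\tilde\kappa_{ZZ}\tilde Z_{\mu\nu}\big)\nn\\
&+\frac hv A^{\mu\nu}\big(\kappa_{Z\gamma}Z_{\mu\nu}+\tilde\kappa_{Z\gamma}\tilde Z_{\mu\nu}\big),
\label{dim6}
\end{align}
with $f=u_L,u_R,d_L,d_R$. We add all higher-dimension operators, CP-even or CP-odd, that conserve quark chirality, are the same for each generation and contain no gluon field strength.\footnote{Chirality-flipping operators do not interfere with the Standard Model (SM), so all statements at linear order also hold in their presence.} Two couplings count as independent if their on-shell amplitudes are. We take massless quarks and a narrow $Z$-boson, and work at lowest order in the electroweak interactions. The $Z\ell\ell$ couplings and the Higgs branching ratio are taken as known.

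Consider $q(p_1)\bar q(p_2)\to Z(k)h$ with quark helicity $\sigma=\pm1$. In the centre-of-mass frame let the quark move along $\hat{\bm z}$. The $Z$ has energy $E$ and momentum $\bm k=(k_T,0,k_z)=|\bm k|(\sin\Theta,0,\cos\Theta)$. With $P=p_1+p_2$, $\Delta=p_1-p_2$ and $\sh=P^2$, define
\begin{align}
\omega&=P\cdot k=\sqrt{\sh}\,E=\tfrac12(\sh+m_Z^2-m_h^2),\nn\\
\nu&=\Delta\cdot k=-\sqrt{\sh}\,k_z .
\end{align}
Note that $\sh k_T^2=\omega^2-\nu^2-\sh m_Z^2$ is a polynomial in $\sh$ and $\nu$. The quark current is $j^\mu=\sqrt{\sh}\,(0,\bm e_\sigma)$, where $\bm e_\sigma=\hat{\bm x}+i\sigma\hat{\bm y}$. The most general tree amplitude is (see Appendix~\ref{app:amp})
\begin{equation}
{\cal M}_\sigma=(G_\sigma+F_1^\sigma)\,j\cdot\epsilon^*+(j\cdot k)(F_2^\sigma P+iF_3^\sigma\Delta)\cdot\epsilon^*.
\label{amp}
\end{equation}
Here $G_\sigma=2m_Z^2g_\sigma/[v(\sh-m_Z^2)]$ is the SM term, and $g_\pm\neq0$ are the SM couplings of the $Z$ to right- and left-handed quarks. Contact operators contribute arbitrary real polynomials in $\sh$ and $i\nu$ to the $F_i^\sigma$. Three-point vertices add poles at $\sh=m_Z^2$ and $\sh=0$.

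Write ${\cal M}_\sigma=\sqrt{\sh}\,\epsilon^*_\mu A^\mu_\sigma$. Since $\epsilon^*\cdot k=0$, we can add a multiple of $k^\mu$ to set $A_\sigma^0=0$. The remaining three-vector is
\begin{equation}
\bm A_\sigma=G_\sigma\bm e_\sigma+\tfrac12U_\sigma\bm e_\sigma+N_\sigma\hat{\bm z}+\tfrac12W_\sigma\bm e_{-\sigma},
\label{vec}
\end{equation}
where, dropping the label $\sigma$,
\begin{align}
W&=\sh k_T^2F_2/\omega,\qquad U=2F_1+W,\nn\\
N&=-\sqrt{\sh}\,k_T\,(\nu F_2+i\omega F_3)/\omega .
\label{UNW}
\end{align}
The advantage of $\bm A_\sigma$ over helicity amplitudes is that its SM part does not depend on $\Theta$.

We expand $\bm A_\sigma$ in orbital waves $L$. Its three components carry $|L_z|=0,1,2$, so that
\begin{align}
U&=\sum_{L\ge0}U_LP_L,\qquad N=\sin\Theta\sum_{L\ge1}N_LP_L',\nn\\
W&=\sin^2\Theta\sum_{L\ge2}W_LP_L'',
\label{leg}
\end{align}
with $P_L=P_L(\cos\Theta)$ the Legendre polynomials. Each of the three families is orthogonal, so the coefficients are obtained by projection. For given $L$ the total angular momentum is $J=L-1$, $L$ or $L+1$. The corresponding partial waves $f_{L,J}$ enter as (see Appendix~\ref{app:amp})
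\begin{equation}
\begin{pmatrix}U_L\\N_L\\W_L\end{pmatrix}=
\begin{pmatrix}-L&-L(L+1)&L+1\\1&1&1\\ \frac1{L-1}&-1&-\frac1{L+2}\end{pmatrix}
\begin{pmatrix}f_{L,L-1}\\f_{L,L}\\f_{L,L+1}\end{pmatrix}.
\label{CG}
\end{equation}
For $L=0,1$ one omits the columns with $J<1$ and the rows absent from \eq{leg}.

Under $\Theta\to\pi-\Theta$ we have $\nu\to-\nu$ and $F_i\to F_i^*$, and hence $(U,N,W)\to(U^*,-N^*,W^*)$. The parity of the Legendre polynomials then gives, at tree level,
\begin{equation}
f^\sigma_{L,J}=i^La^\sigma_{L,J},\qquad a^\sigma_{L,J}(\sh)\ \text{real}.
\label{real}
\end{equation}
This is the usual consequence of CPT invariance for an amplitude with no absorptive part~\cite{HPZH,Bera}. The $F_i$ are rational in $\sh$, so knowing all the $a^\sigma_{L,J}$ in any energy interval fixes all the couplings.

We now turn to what is observable. Unpolarised quarks give access only to the matrix $\rho=\sum_\sigma\bm A_\sigma\bm A_\sigma^\dagger$. The $Z$ spin density matrix, in the rest frame reached by a pure boost, is
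\begin{equation}
\varrho=B\rho B,\qquad B=1+(\eta-1)\hat{\bm k}\hat{\bm k}^T,\qquad \eta=\frac E{m_Z},
\end{equation}
because the columns of $B$ are the spatial parts of the boosted polarisation vectors. Let $\bm n$ be the $\ell^+$ direction in this frame. Up to a known function of $\sh$, the differential cross-section is
\begin{equation}
{\cal D}=\frac3{8\pi}\big[\mathrm{tr}\,\varrho-\bm n^T\varrho\,\bm n-\epsilon_{LR}\,\epsilon_{ijk}n_k\im\varrho_{ij}\big],
\label{decay}
\end{equation}
where $\epsilon_{LR}\simeq0.15$ is the left-right asymmetry of the lepton couplings. Integrating \eq{decay} against $1$, $n_i$ and $n_in_j$ gives
\begin{equation}
\varrho_{ij}=\int d\Omega_{\bm n}\,{\cal D}\,\Big[2\delta_{ij}-5n_in_j-\frac{i\epsilon_{ijk}n_k}{\epsilon_{LR}}\Big].
\label{tomo}
\end{equation}
Since $B$ is invertible, the full three-angle distribution and $\rho(\Theta)$ contain the same information.

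For any quantity $X_\sigma$ define
\begin{equation}
X^V=\sum_\sigma G_\sigma X_\sigma,\qquad X^A=\sum_\sigma\sigma G_\sigma X_\sigma,
\label{VA}
\end{equation}
so that $X_\sigma=(X^V+\sigma X^A)/(2G_\sigma)$. By \eq{vec}, the deviation of $\rho$ from the SM at linear order is
\begin{align}
\delta\rho_{xx}&=\re(U^V+W^V),&\delta\rho_{zx}&=N^V,\nn\\
\delta\rho_{yy}&=\re(U^V-W^V),&\delta\rho_{zy}&=-iN^A,\nn\\
\delta\rho_{xy}&=\im W^A-i\,\re U^A,&\delta\rho_{zz}&=0 .
\label{drho}
\end{align}
The complete list of angular moments is therefore
\begin{equation}
\re U_L^{V,A},\quad N_L^{V,A},\quad\re W_L^V,\quad\im W_L^A ,
\label{moments}
\end{equation}
where both the real and imaginary parts of $N_L^{V,A}$ are measured. Each moment involves one value of $L$ and one of the two sectors, $V$ or $A$.

In $pp$ collisions we take $\hat{\bm z}$ along a fixed beam. At $Zh$ rapidity $Y$ the measured matrix is
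\begin{equation}
\sum_{q=u,d}\big[{\cal L}_q(Y)\rho_q(\Theta)+{\cal L}_q(-Y)R\rho_q(\pi-\Theta)R\big],
\label{had}
\end{equation}
where $R=\mathrm{diag}(1,-1,-1)$ and ${\cal L}_q$ is the luminosity for an up- or down-type quark along $\hat{\bm z}$. From Eqs.~(\ref{leg}) and (\ref{drho}), each moment is weighted by one of ${\cal L}_q^\pm={\cal L}_q(Y)\pm{\cal L}_q(-Y)$. The plus sign applies to the $V$ sector with even $L$ and to the $A$ sector with odd $L$. We call these blocks \emph{even} and the others \emph{odd}.

The odd moments vanish on integrating over $Y$, but not at fixed $Y$~\cite{Nakamura,ultimate}. The $Y$ dependence also distinguishes up from down quarks, whose valence distributions have different shapes~\cite{Bishara}. Our only assumption about the proton is that the functions ${\cal L}_u^\pm(Y)$ and ${\cal L}_d^\pm(Y)$ are known and, for each sign, linearly independent. Integrating against the dual pair of weight functions then gives \eq{moments} for each flavour.\footnote{If one does not separate the flavours, the inversion below returns the luminosity-weighted flavour sum of each partial wave, since its coefficients do not depend on flavour.}

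\section{Analysis and Results}
\label{sec:results}

\paragraph{Blind directions at tree level:}
We call a combination of couplings blind if $\delta\rho=0$ at all energies and angles. By \eq{drho} this is equivalent to
\begin{equation}
N_\sigma=0,\quad\re U_\sigma=0,\quad g_+W_++g_-W_-^*=0 .
\label{cond}
\end{equation}
A solution has no pole terms (see Appendix~\ref{app:amp}), so the $F_i$ are polynomials. The first condition reads $i\nu F_2=\omega F_3$. Since $\omega$ and $i\nu$ are coprime, $F_2=\omega d_\sigma$ and $F_3=i\nu d_\sigma$, with $d_\sigma$ a real polynomial in $\sh$ and $i\nu$. Then $W_\sigma=\sh k_T^2d_\sigma$. The second condition says that the polynomial $U_\sigma$ is odd in $i\nu$, and the third relates $d_+$ to $d_-$. The blind amplitudes are thus exactly
\begin{align}
\delta{\cal M}_\sigma={}&\big(i\nu b_\sigma-\tfrac12\sh k_T^2d_\sigma\big)\,j\cdot\epsilon^*\nn\\
&+d_\sigma\,(j\cdot k)(\omega P-\nu\Delta)\cdot\epsilon^*,\nn\\
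d_+={}&g_-d,\qquad d_-=-g_+d^*,
\label{blind}
\end{align}
where $b_\pm(\sh,\nu^2)$ and $d(\sh,i\nu)$ are arbitrary real polynomials. The same result holds for unpolarised $e^+e^-$ collisions.

A contact operator of dimension $5+2n$, written in terms of $h$, $Z$ and $f$, gives $F_1$ of degree $n$ and $F_{2,3}$ of degree $n-1$. There are thus $6n+2$ new couplings per flavour at this dimension. In \eq{blind}, $i\nu b_\sigma$ then has degree $n$ and $d$ has degree $n-2$. For $n\ge1$ this gives $2\lceil n/2\rceil+n-1$ new blind directions, a fraction that tends to one third (see Table~\ref{count}).

\begin{table}[t]
\centering
\begin{tabular}{||l|c|c|c|c|c||}
\hline
Operator dimension&5&7&9&11&13\\
\hline
Couplings&2&8&14&20&26\\
Blind at tree level&0&2&3&6&7\\
Blind at ${\cal O}(\alpha_s)$&0&0&0&0&0\\
\hline
\end{tabular}
\caption{New chirality-conserving $hZ\bar qq$ contact couplings per flavour at each dimension, counted after electroweak symmetry breaking. The last two rows follow from \eq{blind} and from Eqs.~(\ref{low}) and (\ref{main}), respectively.}
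\label{count}
\end{table}

The first blind directions have constant $b_\sigma$ and come from the CP-odd operators $(\bar f\gamma^\mu i\lra{D}{}^\nu f)Z_\mu\partial_\nu h$. In the basis of Ref.~\cite{Bera}, each is the sum of a $J=2$ operator and a multiple of $h\tilde Z_{\mu\nu}\partial^\mu(\bar f\gamma^\nu f)$. Either term alone is visible, but their effects cancel. In the SMEFT there is no blind direction up to dimension 8 (see Appendix~\ref{app:amp}). One appears at dimension 10, generated by
\begin{equation}
(\bar f\gamma^\mu i\lra{D}{}^\nu f)\,(H^\dagger i\lra{D}_\mu H)\,\partial_\nu(H^\dagger H).
\end{equation}

Terms quadratic in the couplings do not remove the degeneracy if the higher operators are free. To see this, write \eq{blind} as
\begin{equation}
\delta\bm A_\sigma=i\nu b_\sigma\bm e_\sigma+\tfrac12\sh k_T^2d_\sigma\bm e_{-\sigma}
=\sum_\tau G_\tau\bm e_\tau K_{\tau\sigma}.
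\end{equation}
The $2\times2$ matrix $K$ is anti-Hermitian by \eq{cond}. Hence $\bm A_\sigma=\sum_\tau G_\tau\bm e_\tau(e^K)_{\tau\sigma}$ gives exactly the SM distribution. Because $1/G_\tau$ is a polynomial, $G_\tau(K^m)_{\tau\sigma}$ is a real polynomial in $\sh$ and $i\nu$ for every $m\geq1$, and it is divisible by $\sh k_T^2$ when $\tau\ne\sigma$. Every term of the series is therefore an allowed contact interaction. No analysis based on the tree-level $q\bar q\to Z(\ell\ell)h$ matrix element can tell this EFT from the SM.

\paragraph{The QCD phases:}
Real corrections to the amplitude only redefine the $a_{L,J}$, and so leave the number of undetermined partial waves at a given energy unchanged. What is needed is a departure from \eq{real}. At one loop the incoming quarks can exchange a gluon on shell before they annihilate. Up to a factor common to the whole amplitude, this replaces \eq{real} by
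\begin{equation}
f^\sigma_{L,J}=i^L(1+i\delta_J)\,a^\sigma_{L,J},
\label{watson}
\end{equation}
with $a^\sigma_{L,J}$ still real. As shown in Appendix~\ref{app:phase},
\begin{equation}
\delta_1=0,\qquad\delta_J-\delta_{J+1}=\alpha_sC_F\frac{J+1}{J(J+2)},
\label{phase}
\end{equation}
where $C_F=4/3$. Thus $\delta_2=-8\alpha_s/9$, and $\delta_J<0$ for all $J\ge2$. The phases do not depend on flavour, helicity, $L$ or the EFT couplings. The $a_{L,J}$ now include calculable real corrections of relative order $\alpha_s$, which can be undone perturbatively.

To control real radiation we require the transverse momentum of the $Zh$ system to be below a cut $q_T^{\rm cut}\ll\sqrt{\sh}$, and integrate over its azimuth. Up to powers of $q_T^{\rm cut}/\sqrt{\sh}$, the $q\bar q$ cross-section for any colour singlet is then a process-independent factor times the square of the infrared-subtracted virtual amplitude~\cite{CSS,Catani}. That factor, which includes the $qg$ channel, can be absorbed in ${\cal L}_q$. Equations~(\ref{decay})--(\ref{had}) therefore continue to hold.

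\paragraph{Inversion of the moments:}
We fix a sector, $V$ or $A$, and drop its label. For $L=0,1$, Eqs.~(\ref{CG}) and (\ref{watson}) give $U_0=a_{0,1}$ and $N_1=i[a_{1,1}+(1+i\delta_2)a_{1,2}]$. Hence
\begin{align}
a_{0,1}&=\re U_0,\qquad a_{1,2}=\frac9{8\alpha_s}\re N_1,\nn\\
a_{1,1}&=\im N_1-\frac9{8\alpha_s}\re N_1 .
\label{low}
\end{align}

For $L\ge2$ define the real quantities
\begin{align}
n+in'&=i^{-L}N_L,&w+iw'&=i^{-L}(W_L+N_L),\nn\\
x&=\tfrac{L}{L-1}a_{L,L-1},&y&=\tfrac{L+1}{L+2}a_{L,L+1}.
\end{align}
Both $n=\sum_Ja_{L,J}$ and $n'=\sum_J\delta_Ja_{L,J}$ are measured. Eliminating $a_{L,L}$ and using \eq{phase}, we find
\begin{equation}
r\equiv\frac{n'-\delta_Ln}{\alpha_sC_F}=\frac x{L+1}-\frac yL .
\label{r}
\end{equation}
The wave $a_{L,L}$ also cancels in the sum of the last two rows of \eq{CG}, which gives
\begin{equation}
w=x+y,\qquad w'=\delta_{L-1}x+\delta_{L+1}y .
\end{equation}
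According to \eq{moments}, $w$ is measured in the even blocks and $w'$ in the odd ones. We write the measured one as
\begin{equation}
m=\lambda_-x+\lambda_+y,\qquad
\lambda_\pm=\begin{cases}1&\text{(even)},\\ \delta_{L\pm1}&\text{(odd)}.\end{cases}
\label{m}
\end{equation}
The determinant of Eqs.~(\ref{r}) and (\ref{m}) is proportional to
\begin{equation}
D_L=(L+1)\lambda_-+L\lambda_+ .
\end{equation}
In an even block $D_L=2L+1$. In an odd block $D_L<0$, because $\delta_{L+1}<\delta_{L-1}\le0$. The determinant therefore never vanishes, and
\begin{align}
a_{L,L-1}&=\frac{L^2-1}{L}\;\frac{m+L\lambda_+r}{D_L},\nn\\
a_{L,L+1}&=\frac{L(L+2)}{L+1}\;\frac{m-(L+1)\lambda_-r}{D_L},\nn\\
a_{L,L}&=n-a_{L,L-1}-a_{L,L+1}.
\label{main}
\end{align}

Equations~(\ref{low}) and (\ref{main}) are our main result. Together with \eq{VA}, they give every partial wave, for each quark helicity, in terms of at most three moments from each sector. \emph{At ${\cal O}(\alpha_s)$ the interference with the SM has no blind direction at any order in the EFT.}

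Two consequences follow. First, uniqueness extends beyond linear order, as a series in the inverse cutoff $1/\Lambda$. Suppose that two chirality-conserving EFTs have the same distribution. At the lowest order at which their amplitudes differ, the difference of their matrices $\rho$ is given by \eq{drho}. Equations~(\ref{low}) and (\ref{main}) then force the amplitudes to agree at that order too.

Second, full angular coverage is not needed for a finite set of operators. Their interference is a trigonometric polynomial in the angles, which cannot vanish on an open set without vanishing everywhere. Their Fisher information matrix is thus non-singular for any angular acceptance that contains an open set.

\paragraph{The dimension-6 couplings:}
The vertices in \eq{dim6} give
\begin{align}
\frac{F_1}{G_\sigma}&=c_f+\frac{\omega\kappa_f+i\sigma\nu\tilde\kappa_f}{m_Z^2},\nn\\
\frac{F_2}{G_\sigma}&=-\frac{\kappa_f}{m_Z^2},\qquad\frac{F_3}{G_\sigma}=-\frac{\sigma\tilde\kappa_f}{m_Z^2},
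\end{align}
where we use $\epsilon^{0123}=-1$ and
\begin{align}
c_f&=\delta\hat g^h_{ZZ}+\frac{g^h_{Zf}}{g_\sigma}\frac{\sh-m_Z^2}{2m_Z^2},\nn\\
\kappa_f&=\kappa_{ZZ}+\frac{eQ_f}{g_\sigma}\Big(1-\frac{m_Z^2}{\sh}\Big)\kappa_{Z\gamma},
\end{align}
with $\tilde\kappa_f$ defined like $\kappa_f$. A relative shift of the $Z\bar ff$ coupling adds to $\delta\hat g^h_{ZZ}$. The non-zero partial waves are
\begin{align}
a^\sigma_{0,1}&=2G_\sigma\Big[c_f+\kappa_f\frac{\sqrt{\sh}\,(2E^2+m_Z^2)}{3Em_Z^2}\Big],\nn\\
a^\sigma_{1,1}&=\sigma G_\sigma\tilde\kappa_f\frac{\sqrt{\sh}\,|\bm k|}{m_Z^2},\qquad
a^\sigma_{2,1}=G_\sigma\kappa_f\frac{\sqrt{\sh}\,|\bm k|^2}{3Em_Z^2}.
\end{align}
The energy dependence of $c_f$ separates $\delta\hat g^h_{ZZ}$ from the four contact terms. The helicity dependence of $\kappa_f$ and $\tilde\kappa_f$ separates the $ZZ$ from the $Z\gamma$ couplings. All nine couplings are thus resolved, with no contamination from waves with $J\ge2$.

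The four combinations of Ref.~\cite{BGRS} correspond to the flavour sums of $a^V_{2,1}$, of $a^A_{1,1}$, and of $a^V_{0,1}$ in two energy ranges. At a given energy, any tree-level measurement of $\tilde\kappa_{ZZ}$ through interference is sensitive to $a_{1,1}$ only in the sum $a_{1,1}+a_{1,2}$. The last term of \eq{low} removes the $J=2$ admixture.

\paragraph{Size of the effect:}
Consider the blind direction $\bm A_\sigma=G_\sigma(1+i\xi\cos\Theta)\bm e_\sigma$, obtained from constant $b_\sigma\propto g_\sigma$. It has $a_{1,2}=-a_{1,1}=\xi G_\sigma/2$, and so $\re U_1=2\,\re N_1=-\xi\delta_2G_\sigma$. Equation~(\ref{drho}) gives
\begin{align}
\frac{d\hat\sigma}{d\cos\Theta}\propto{}&2+(\eta^2-1)\sin^2\Theta\nn\\
&-2\xi\delta_2\cos\Theta\,\big[1+(\eta^2-1)\sin^2\Theta\big].
\end{align}
The $Z$-boson acquires a forward-backward asymmetry with respect to the quark,
\begin{equation}
A_{FB}=\frac{2\alpha_s}3\,\frac{\eta^2+1}{\eta^2+2}\,\xi ,
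\end{equation}
which is about $0.06\,\xi$ at high energy.

This is a small effect. With the roughly 500 signal events selected in Ref.~\cite{BGRS} at 3~ab$^{-1}$, the error on an asymmetry exceeds $0.04$ even before backgrounds and dilution are included. Moments taken from $\im\varrho$ cost a further factor $1/\epsilon_{LR}$ in precision. Useful bounds on the lifted directions will therefore need much larger samples. They will also need the electroweak loops and the ${\cal O}(\alpha_s^2)$ terms, including $gg\to Zh$, which shift the moments and which we have not computed. We have performed no simulation and do not claim tighter numerical bounds than Refs.~\cite{BGRS,ultimate,CMS}. The gain over these works, and over Ref.~\cite{Bera}, lies in the set of couplings that can be determined simultaneously.

\section{Conclusion}

We have extended the resolution of the $hZZ^*/hZ\bar qq$ tensor structure from dimension 6 to all orders in the chirality-conserving EFT. At tree level the fully differential distribution is sufficient up to dimension 8 in the SMEFT, but not beyond. It misses exactly the amplitudes in \eq{blind}, which are local unitary rotations of the two initial helicity states.

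QCD removes this ambiguity. The incoming quarks rescatter with a phase that decreases strictly with $J$, and this makes every block of the relation between moments and partial waves invertible (see Eqs.~(\ref{low}) and (\ref{main})). Given enough data, unpolarised proton collisions therefore determine the whole chirality-conserving amplitude. The phases in \eq{phase} depend only on the initial state, so the same method may be useful for other colour-singlet final states.

\appendix

\section{Details of the amplitude}
\label{app:amp}

\emph{Basis.} All-order bases are given in Refs.~\cite{DKSW,CCLL,Bera}. We derive the form we need, including its reality property. After integration by parts, a contact vertex is a real Lorentz contraction of a Hermitian bilinear $\bar f\gamma^\mu i\lra{\partial}{}^{\nu_1}\cdots i\lra{\partial}{}^{\nu_n}f$ with derivatives of $h$ and $Z_\rho$. Each $i\lra\partial$ gives $\Delta$, and each other derivative gives $ik$ or $i(P-k)$. The total number of derivatives is even. The amplitude is therefore a real polynomial in $P$, $k$ and $i\Delta$, linear in $j$ and in $\epsilon^*$.

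Since $j\cdot P=j\cdot\Delta=k\cdot\epsilon^*=0$, the terms without a Levi-Civita tensor are those of \eq{amp}. From $\hat{\bm z}\times\bm e_\sigma=-i\sigma\bm e_\sigma$ we have
\begin{equation}
\epsilon^{\mu\nu\alpha\beta}j_\alpha P_\beta=i\sigma(j^\mu\Delta^\nu-j^\nu\Delta^\mu),
\label{dual}
\end{equation}
and the same with $P\leftrightarrow\Delta$. Both relations are real when written in terms of $i\Delta$. They remove every Levi-Civita tensor contracted with $j$. The only other structure is $(j\cdot k)\,\epsilon^{\mu\nu\alpha\beta}\epsilon^*_\mu k_\nu P_\alpha\Delta_\beta$, which reduces to that case by the Schouten identity. The three $F_i$ are independent by \eq{UNW}.

\emph{Poles.} The exchange of a $Z$ or a photon gives the structures $j\cdot\epsilon^*$, $(j\cdot k)(P\cdot\epsilon^*)$ and $\epsilon^{\mu\nu\alpha\beta}P_\mu j_\nu k_\alpha\epsilon^*_\beta$. By \eq{dual}, the residue of $(F_1,F_2,F_3)$ at either pole is $(r_1+i\sigma\nu r_3,\,r_2,\,-\sigma r_3)$ with real constants $r_i$. The conditions in \eq{cond} amount to identities between rational functions, so they hold for the residues. The first gives $\nu r_2=i\sigma\omega r_3$ for all $\nu$. As $\omega\ne0$ at $\sh=0$ and at $\sh=m_Z^2$, we get $r_2=r_3=0$. The second then gives $r_1=0$.

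\emph{Partial waves.} The matrix $B$ is rotationally covariant, so states of definite $J$ correspond to vector spherical harmonics in $\bm A_\sigma$. For $\sigma=+1$ these are $\sum_{m}C_mY_{Lm}\bm\chi_{1-m}$. Here $C_m=\langle L\,m;1\,(1-m)|J\,1\rangle$, $\bm\chi_{\pm1}=\mp\bm e_\pm/\sqrt2$ and $\bm\chi_0=\hat{\bm z}$. Comparison with Eqs.~(\ref{vec}) and (\ref{leg}) shows that $(U_L,N_L,W_L)$ is proportional to
\begin{equation}
\Bigg(\sqrt2\,C_0,\ \frac{C_1}{\sqrt{L(L+1)}},\ -\sqrt{\frac{2(L-2)!}{(L+2)!}}\,C_2\Bigg).
\end{equation}
Inserting the standard Clebsch-Gordan coefficients and normalising to $N_L=1$ gives the columns of \eq{CG}. For $L=0$ we normalise to $U_0=1$. The case $\sigma=-1$ follows by the reflection $y\to-y$.

\emph{SMEFT.} Up to order $\Lambda^{-4}$, tree amplitudes grow at most as $E^4$ at fixed angle. In \eq{blind} this requires $d=0$ and constant $b_\sigma$. The longitudinal amplitude then grows as $b_\sigma E^4\sin\Theta\cos\Theta$, which is a $J=2$ wave. An $E^4/\Lambda^4$ term does not depend on $v$. By the equivalence theorem it is the amplitude for $q\bar q\to hG^0$ in the unbroken theory. There, hypercharge conservation allows only the final state $\phi\phi^*$, with $\phi=(h+iG^0)/\sqrt2$. The $hG^0$ component of this state is antisymmetric in the two momenta, and so has odd $J$. Hence $b_\sigma=0$.

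\section{Details of the one-loop phases}
\label{app:phase}

Split the $T$-matrix into Hermitian and anti-Hermitian parts. By CPT the Hermitian part obeys \eq{real}~\cite{HPZH,Bera}, while the anti-Hermitian part is fixed by unitarity. Our operators give no tree-level $gg\to Zh$ amplitude, and a colour singlet cannot annihilate into one gluon. At ${\cal O}(\alpha_s)$ the only intermediate state is thus a singlet $q\bar q$ pair with the initial flavour and helicities. Its elastic amplitude, from $t$-channel gluon exchange, is
\begin{equation}
T(z)=8\pi\alpha_sC_F\,\frac{1+z}{1-z},
\end{equation}
where $z$ is the cosine of the scattering angle. Unitarity is diagonal in $J$. It gives the absorptive part of each partial wave as $i\delta_J$ times its tree value~\cite{Watson}, with
\begin{equation}
\delta_J=\frac1{32\pi}\int_{-1}^1dz\,T(z)\,d^J(z),
\end{equation}
where $d^J\equiv d^J_{1,1}$ is the Wigner function. Since $d^J(1)=1$, the divergence at $z=1$ is the same for all $J$. It is the overall Coulomb phase, which cancels in $\rho$, and we remove it by setting $\delta_1=0$. The differences of the $\delta_J$ are finite.

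The three-term recursion of the Wigner functions can be written as
\begin{align}
(2J+1)(1-z)d^J&=t_J-t_{J-1},\nn\\
t_J&=\frac{J(J+2)}{J+1}(d^J-d^{J+1}),
\end{align}
with $t_0=0$. Summing it gives $t_J=(1-z)\sum_{I=1}^J(2I+1)d^I$. Using $1+z=2d^1$, we find
\begin{align}
\delta_J-\delta_{J+1}={}&\frac{\alpha_sC_F}{2}\,\frac{J+1}{J(J+2)}\nn\\
&\times\sum_{I=1}^J(2I+1)\int_{-1}^1dz\,d^1d^I .
\end{align}
By orthogonality only $I=1$ contributes and the sum equals 2, which proves \eq{phase}. In closed form,
\begin{equation}
\delta_J=\frac{\alpha_sC_F}2\Big[\frac32+\frac1{J(J+1)}-2\sum_{I=1}^J\frac1I\Big].
\end{equation}
This is $\alpha_s/2$ times the $J$-th moment of the non-singlet splitting function. It agrees with the known relation between phase shifts and twist-two anomalous dimensions~\cite{CHW,Baratella}, which provides an independent check.

\end{document}
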